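\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\ind}{\mathbf{1}}
\newenvironment{prooft}[1]{\vskip 2mm\noindent{\it Proof of #1.}}{\hfill$\square$\vskip 2mm}

\title{The IDLA forest with arbitrary sources:\\ existence, uniqueness and mixing rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random forest generated by Internal Diffusion Limited Aggregation (IDLA) when infinitely many sources emit particles at Poisson times. This forest was known to exist when the sources form a coordinate hyperplane of $\Z^d$. We give a necessary and sufficient condition for its existence on any infinite, connected, locally finite graph and for any emission rates. When it exists, it is the only process which grows according to the associated harmonic measure. The condition holds whenever a group of symmetries has finitely many orbits on the sources, and for all sources of zero density in $\Z^d$. For a wedge of $\Z^2$, it holds if and only if the angle is at least $\pi$. For the hyperplane, we find the optimal rates of stabilization and of mixing, uniformly in time. At distance $k$, they are $\exp(-\Theta(k^{2/3}/\log^{1/3}k))$ if $d=2$ and $\exp(-\Theta(k^{2/3}))$ if $d\geq3$.
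\end{abstract}

\section{Introduction}

Internal Diffusion Limited Aggregation (IDLA) builds a random set one site at a time. A simple random walk starts from a source, and the first site that it visits outside the current aggregate is added to the aggregate. The walk stopped at that site is called a \textit{particle}. The model goes back to Meakin and Deutch \cite{MD86} and to Diaconis and Fulton \cite{DF91}.

With one source in $\Z^d$, $d\ge2$, the aggregate is asymptotically a ball \cite{LBG92} and its fluctuations are at most logarithmic \cite{AG13,JLS12}. Levine and Peres \cite{LP09,LP10} compared it with the \textit{divisible sandpile}, a deterministic model in which a continuous mass spreads until no site carries more than one unit. Whether an infinite random mass can be spread in this way is studied in \cite{LMPU16,BPS26}.

If one records the edge through which each site is added, the aggregate becomes a forest. Chenavier, Coupier and Rousselle \cite{CCR23} let every site of the vertical axis of $\Z^2$ emit particles at rate $1$; a model with oriented walks had been introduced in \cite{BKP14}. Their main theorem \cite[Theorem 7.4]{CCR23} concerns the limit $\FF_\infty$ of the forests built from finitely many sources. This limit spans $\Z^2$ and consists of infinitely many trees rooted on the axis. Its law is invariant under the symmetries of the axis and mixing w.r.t.\ vertical translations.

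The difficulty is that the forest, unlike the aggregate, depends on the order of the particles and is not monotone in the set of sources. A remote source may modify an edge near the origin through a \textit{chain of changes}. In \cite{CCR23}, these chains are stopped by empty horizontal lines. Chenavier, Coupier, Penner and Rousselle \cite{CCPR25}, building on \cite{CCPR24}, extended existence, invariance and mixing to the hyperplane $\HH=\{0\}\times\Z^{d-1}$ by a multiscale percolation argument. Both proofs depend on the geometry of $\HH$. They give no mixing rate for the forest, and they leave open whether an infinite dynamics defined directly from the harmonic measure must coincide with it \cite[Question 1]{CCR23}.

\medskip
Our main result determines exactly when the IDLA forest exists. Let $G$ be any infinite, connected, locally finite graph, with Laplacian $\Delta$, and let each site $z$ emit particles at an arbitrary rate $\lambda(z)\geq0$. Let
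\begin{equation}\label{eq:tc}
t_c=\sup\{t\geq0:\ t\lambda+\Delta w\leq1\text{ for some function }w\geq0\}\in[0,\infty]
\end{equation}
be the explosion time of the divisible sandpile fed at rate $\lambda$. We prove that the forest stabilizes at every site reached before time $t_c$, and that all other sites are swallowed at time $t_c$ (Theorem~\ref{th:stab}). The whole forest exists if and only if either $t_c=\infty$, or the mass $t_c\lambda$ cannot be spread when the sites have i.i.d.\ exponential capacities. The same condition is equivalent to the existence of an infinite dynamics driven by the harmonic measure, and such a dynamics always has the law of the forest (Theorems~\ref{th:rep} and~\ref{th:criterion}). This answers Question 1 of \cite{CCR23}.

The condition can be checked in the following cases.
\begin{itemize}
\item It holds if a group of automorphisms preserves $\lambda$ and has finitely many orbits on the sources. The main theorem of \cite{CCR23} thus extends to all such sources on all graphs of bounded degree, with no amenability or unimodularity assumption (Theorem~\ref{th:sym}).
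\item In $\Z^d$, it holds for all sources of zero density, and $t_c$ is always comparable to the inverse of the upper density (Theorem~\ref{th:density}).
\item For sources of rate $1$ on a wedge of $\Z^2$, it holds if and only if the angle is at least $\pi$ (Theorem~\ref{th:wedge}). So a half-plane generates a forest, whereas the finite forests generated by a quadrant do not stabilize.
\end{itemize}

We also sharpen the mixing property of the forests of \cite{CCR23,CCPR25}. Let $\psi(r)=r^{2/3}(\log r)^{-1/3}$ if $d=2$ and $\psi(r)=r^{2/3}$ if $d\geq3$. The sources at distance more than $M$ change $\FF_\infty$ near the origin with probability $e^{-\Theta(\psi(M))}$. Correlations at distance $k$ are at most $e^{-c\psi(k)}$, for $\FF_\infty$ and for all the forests $\FF_n$ stopped at time $n$. No better order holds uniformly in $n$ (Theorem~\ref{th:mixing}).

\medskip
Let us describe the method. Although the forests are not monotone in the set of sources, the trajectories of the particles are. A chain of changes which reaches a site increases the number of jumps to that site, so it is enough to bound this number. To do so, we identify IDLA with Poisson sources with a divisible sandpile having i.i.d.\ exponential capacities. The identification combines the classical time change of Meyer \cite{Mey71} with a maximum principle. For the resulting sandpile, we use the representation by a random walk in random scenery developed by Bou-Rabee, Peres and Sava-Huss \cite{BPS26}. Section~\ref{sec:explosion} adapts their argument, in a form that needs no bound on the degrees. The mixing rate also uses the thin tentacle lemma of Jerison, Levine and Sheffield \cite{JLS12}.

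\medskip
The paper is organized in the following way. Section~\ref{sec:def} introduces the finite forests and the sandpiles. Section~\ref{sec:rep} relates them and proves uniqueness. Section~\ref{sec:explosion} identifies the explosion time. The forest is constructed in Section~\ref{sec:forest}. Section~\ref{sec:Zd} treats sources in $\Z^d$, and Section~\ref{sec:mixing} gives the mixing rate and three open questions.

\section{Construction and properties of the finite forests and of the sandpiles}\label{sec:def}

Throughout, $G$ is an infinite, connected, locally finite simple graph with vertex set $V$, and $\lambda:V\to[0,\infty)$ is not identically zero. The \textit{sources} are the sites of $S=\{\lambda>0\}$. We write $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{The finite forests}

Independently for each $z$, particles are emitted from $z$ at the times of a Poisson process of intensity $\lambda(z)$. Each carries an independent simple random walk, which is run instantaneously. The completed filtration $(\GG_t)$ generated by the particles is right-continuous. Almost surely, the emission times are distinct and none of them equals a given deterministic number.

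The letter $\Lambda$ always denotes a finite set containing a source. Start from the empty aggregate and launch the particles emitted from $\Lambda$ in chronological order. Let $T_\Lambda(x)\in(0,\infty]$ be the time at which $x$ is added. The \textit{parent} $p_\Lambda(x)$ is the site from which the corresponding particle jumps to $x$. If this particle is emitted at $x$, we set $p_\Lambda(x)=x$ and call $x$ a \textit{root}. For $t\leq\infty$, the forest $\FF_t[\Lambda]$ consists of the sites added up to time $t$, each non-root site being joined to its parent.

Let $\Lambda\subset\Lambda'$. By induction on the particles, as in \cite[Lemma 2.1]{CCR23}, we have $T_{\Lambda'}\leq T_\Lambda$, and the trajectory of a particle for $\Lambda$ is an initial piece of its trajectory for $\Lambda'$. Set
\[
T(x)=\inf_\Lambda T_\Lambda(x).
\]
We say that $x$ is \textit{stable} if $T_\Lambda(x)=T(x)<\infty$ for some $\Lambda$. In this case, the same particle adds $x$ for all $\Lambda'\supset\Lambda$, and it does so at its first visit to $x$. Hence $p_{\Lambda'}(x)$ takes a constant value $p(x)$. If every site is stable, then $(T,p)$ defines the \textit{IDLA forests} $\FF_t$, $t\leq\infty$. They are the local limits of $\FF_t[\Lambda]$ along every exhaustion of $V$.

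\subsection{Divisible sandpiles}

For $D\subset V$, let $\deg(y)g_D(x,y)$ be the expected number of visits to $y$ by the walk started at $x$ and killed outside $D$. The function $g_D$ is symmetric, nondecreasing in $D$ and continuous along increasing unions. If $x\notin D$ and $y\sim x$, then $g_D(z,y)$ is the probability that the walk from $z$ leaves $D$ by a jump from $y$ to $x$. When $D$ is finite or $f\geq0$, we set $g_Df(x)=\sum_yg_D(x,y)f(y)$. This function vanishes outside $D$ and satisfies
\begin{equation}\label{eq:green}
\deg(x)\,g_Df(x)=f(x)+\sum_{y\sim x}g_Df(y),\qquad x\in D.
\end{equation}
For $f:V\to\R$ and $W\subset V$, define
\[
U_W[f](x)=\sup\{g_Df(x):\ D\subset W\text{ finite}\}\in[0,\infty],\qquad U[f]=U_V[f].
\]
This is the odometer of the divisible sandpile in which the mass exceeds the capacity by $f$. It is nondecreasing in $f$ and $W$, and continuous along increasing sequences. It is also positively homogeneous and countably subadditive in $f$. The next lemma is standard (see \cite{LP09,LMPU16,BPS26}).

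\begin{lemma}\label{le:obstacle}
\begin{enumerate}[(i)]
\item If $w:V\to[0,\infty)$ and $f+\Delta w\leq0$ on $W$, then $U_W[f]\leq w$.
\item For $x\in W$, we have $\deg(x)U_W[f](x)=\big(f(x)+\sum_{y\sim x}U_W[f](y)\big)_+$.
\item If $W$ is finite, then $U_W[f]=g_Df$ with $D=\{U_W[f]>0\}$.
\end{enumerate}
\end{lemma}

\begin{prooft}{Lemma~\ref{le:obstacle}}
For (i), apply the minimum principle to $w-g_Df$, which is superharmonic on $D$. Now let $W$ be finite and let $v$ be the infimum of the functions $w$ in (i). One of them is $g_W(f_+)$, so $v$ vanishes outside $W$. The function $v$ satisfies (ii) with $\geq$, and a strict inequality at $x$ would allow us to lower $v(x)$. Thus $v$ satisfies (ii), and $v=g_Df$ with $D=\{v>0\}$. By (i), $v=U_W[f]$. For infinite $W$, (ii) follows by monotone convergence.
\end{prooft}

By (ii), $U[f]$ is either finite everywhere or infinite everywhere. In the first case $f+\Delta U[f]\leq0$, with equality where $U[f]>0$. In particular, $\bar u_t=U[t\lambda-1]$ is finite for $t<t_c$ and infinite for $t>t_c$.

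\subsection{Random capacities}

Let $(\xi(x))_{x\in V}$ be i.i.d.\ exponential variables of mean $1$, and set
\[
u_t=U[t\lambda-\xi],\qquad u_t^\Lambda=U[t\lambda\ind_\Lambda-\xi],\qquad \tau(x)=\inf\{t:\ u_t(x)>0\}.
\]
Then $\{\tau<t\}=\{u_t>0\}$. Taking for $D$ a path from $x$ to a source shows that $\tau(x)<\infty$. We also need the mass that $x$ would receive if its capacity were infinite:
\begin{equation}\label{eq:Phi}
\Phi_t(x)=t\lambda(x)+\sum_{y\sim x}U_{V\setminus\{x\}}[t\lambda-\xi](y)
=t\lambda(x)+\sup_{D}\sum_{z\in D}\eta_D(z)\big(t\lambda(z)-\xi(z)\big).
\end{equation}
Here $D$ runs over the finite sets not containing $x$, and $\eta_D(z)=\sum_{y\sim x}g_D(z,y)\in[0,1]$. The second equality follows from Lemma~\ref{le:obstacle}(iii). Notice that $\Phi_t(x)$ is independent of $\xi(x)$, and that it is finite when $u_t$ is.

\begin{lemma}\label{le:Phi}
\begin{enumerate}[(i)]
\item We have $u_t(x)=0$ if and only if $\xi(x)\geq\Phi_t(x)$. Hence $\PP(u_t(x)=0)=\EE e^{-\Phi_t(x)}$.
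\item If $\EE u_t$ is finite everywhere, then $t\lambda(x)+\Delta\EE u_t(x)=\PP(u_t(x)>0)$.
\end{enumerate}
\end{lemma}

\begin{prooft}{Lemma~\ref{le:Phi}}
Let $v=U_{V\setminus\{x\}}[t\lambda-\xi]\leq u_t$. If $u_t(x)=0$, then Lemma~\ref{le:obstacle}(ii) gives $\xi(x)\geq\Phi_t(x)$. Conversely, assume that $\xi(x)\geq\Phi_t(x)$. Then $v$ is finite at the neighbours of $x$, hence everywhere, and $t\lambda-\xi+\Delta v\leq0$ on $V$. So $u_t=v$, which proves (i). It follows that $t\lambda+\Delta u_t=\min(\xi,\Phi_t)$ when $u_t$ is finite. Since $\EE\min(\xi(x),a)=1-e^{-a}$, we get (ii).
\end{prooft}

\section{The dynamics is a sandpile with random capacities}\label{sec:rep}

For $A\subset V$ and $x\notin A$, set
\[
h_A(x,x)=\lambda(x),\qquad h_A(x,y)=g_A\lambda(y)\ \text{ for }y\sim x,\qquad h_A(x)=\sum_yh_A(x,y)\in[0,\infty].
\]
Thus $h_A(x,y)$ is the rate at which $x$ is added to the aggregate $A$ with parent $y$. This is the harmonic measure of \cite[Question 1]{CCR23}.

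Consider, on a filtered probability space, random times $\sigma(x)\in(0,\infty]$ and random sites $\varpi(x)$, each equal or adjacent to $x$. Put $B_s=\{\sigma<s\}$. We call $(\sigma,\varpi)$ an \textit{IDLA dynamics} with rates $\lambda$ if the finite values of $\sigma$ are a.s.\ distinct and if each process $N_t(x,y)=\ind\{\sigma(x)\leq t,\ \varpi(x)=y\}$ is adapted, with compensator
\[
\int_0^{t\wedge\sigma(x)}h_{B_s}(x,y)\,ds.
\]
No condition is imposed on the shape of $B_s$ at infinity.

\begin{theorem}\label{th:rep}
Let $(\sigma,\varpi)$ be an IDLA dynamics with rates $\lambda$. On an extension of the probability space, there are i.i.d.\ exponential variables $\xi(x)$ such that, a.s.,
\[
\sigma=\tau\qquad\text{and}\qquad u_t=\int_0^tg_{B_s}\lambda\,ds\quad\text{for all }t<\sup\sigma.
\]
Moreover, any two IDLA dynamics with rates $\lambda$ have the same law.
\end{theorem}

\begin{prooft}{Theorem~\ref{th:rep}}
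\textit{Step 1: construction of the capacities.}
Let $C_t(x)=\int_0^{t\wedge\sigma(x)}h_{B_s}(x)\,ds$, so that $\EE C_\infty(x)\leq1$. Take i.i.d.\ exponential variables $\xi'(x)$ independent of the dynamics, and set
\[
\xi(x)=C_\infty(x)+\xi'(x)\ind\{\sigma(x)=\infty\}.
\]
Whenever $0<h_{B_s}(x)<\infty$, cut $[0,1]$, in a fixed order, into intervals $I_s(x,y)$ of lengths $h_{B_s}(x,y)/h_{B_s}(x)$. The compensator of $N(x,y)$ gives no mass to the predictable set of times at which $h_{B_s}(x,y)=0$ or $h_{B_s}(x)=\infty$. So, a.s.\ on $\{\sigma(x)<\infty\}$, the interval $I_{\sigma(x)}(x,\varpi(x))$ is defined and has positive length. Using independent randomness, choose $\chi(x)$ uniformly in this interval, or in $[0,1]$ if $\sigma(x)=\infty$.

Fix $\theta_x\geq0$ and a bounded probability density $\phi_x$ on $[0,1]$. Let $m_s(x,y)$ be the mean of $\phi_x$ over $I_s(x,y)$, or $1$ if this mean is undefined. Set
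\[
M_t(x)=e^{-\theta_xC_t(x)}\big[(1+\theta_x)\,m_{\sigma(x)}(x,\varpi(x))\big]^{\ind\{\sigma(x)\leq t\}}.
\]
Since $\sum_ym_s(x,y)h_{B_s}(x,y)=h_{B_s}(x)$, we have
\[
dM_s(x)=M_{s-}(x)\sum_y\big((1+\theta_x)m_s(x,y)-1\big)\big(dN_s(x,y)-\ind\{s\leq\sigma(x)\}h_{B_s}(x,y)\,ds\big).
\]
Hence the $M(x)$ are bounded martingales of finite variation. They have no common jumps, so any finite product of them is a martingale. Letting $t\to\infty$, we obtain
\[
\EE\prod_{x\in K}(1+\theta_x)e^{-\theta_x\xi(x)}\phi_x(\chi(x))=1
\]
for every finite $K$. Therefore the $\xi(x)$ are exponential, the $\chi(x)$ are uniform, and all these variables are independent.

\textit{Step 2: identification of the odometer.}
Let $t<\sup\sigma$ and $A=\{\sigma\leq t\}\neq V$. Each connected component of $A$ contains a neighbour $y$ of a site $x$ with $\sigma(x)>t$. For $t<s<\sigma(x)$, we have $h_{B_s}(x)\geq g_A\lambda(y)$. Since $C_\infty(x)<\infty$, it follows that $g_A\lambda(y)<\infty$. By \eqref{eq:green}, $g_A\lambda$ is then finite on the whole component. Consequently
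\[
v_t:=\int_0^tg_{B_s}\lambda\,ds\leq t\,g_{B_t}\lambda<\infty.
\]
The function $\lambda+\Delta g_{B_s}\lambda$ vanishes on $B_s$ and equals $h_{B_s}$ elsewhere. Thus
\[
t\lambda+\Delta v_t=C_t\leq\xi,\qquad\text{with equality on }B_t.
\]
By Lemma~\ref{le:obstacle}, the function $q=v_t-u_t$ is nonnegative, vanishes outside $B_t$ and is subharmonic on $B_t$. Let $Q$ be the transition operator of the walk killed outside $B_t$. Then $q\leq Q^jq\leq t\,Q^jg_{B_t}\lambda$ for every $j$. The right-hand side tends to $0$, being the tail of the convergent series defining $t\,g_{B_t}\lambda$. So $u_t=v_t$. By monotone convergence, this equality extends to $t=\sup\sigma$ when this number is finite.

\textit{Step 3: conclusion.}
If $\sigma(x)=\infty$, then $u_t(x)=0$ for all $t$, which contradicts $\tau(x)<\infty$. So $t=\sigma(x)$ is finite. Step 2 gives $u_t(x)=0$ and $t\lambda(x)+\sum_{y\sim x}u_t(y)=\xi(x)$. For $t'>t$, we have $u_{t'}\geq(t'/t)u_t$, and hence $t'\lambda(x)+\sum_{y\sim x}u_{t'}(y)>\xi(x)$. By Lemma~\ref{le:obstacle}(ii), $u_{t'}(x)>0$. This proves that $\sigma=\tau$. Finally, $\varpi(x)$ is a.s.\ the unique $y$ such that $\chi(x)\in I_{\sigma(x)}(x,y)$. So $(\sigma,\varpi)$ is a deterministic function of $(\xi,\chi)$, and its law is determined.
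\end{prooft}

Let $J_t^\Lambda(x)$ be the total number of jumps to $x$ made by the particles in the construction of $\FF_t[\Lambda]$.

\begin{corollary}\label{cor:law}
The families $T$ and $\tau$ have the same law. Moreover, $T_\Lambda$ is a.s.\ finite and $\EE J_t^\Lambda(x)=\sum_{y\sim x}\EE u_t^\Lambda(y)$.
\end{corollary}

\begin{prooft}{Corollary~\ref{cor:law}}
By the compensation formula for Poisson processes, $(T_\Lambda,p_\Lambda)$ is an IDLA dynamics with rates $\lambda\ind_\Lambda$, and $\sup T_\Lambda=\infty$. The same formula shows that the mean number of jumps from $y$ to $x$ is $\EE\int_0^tg_{B_s}(\lambda\ind_\Lambda)(y)\,ds$. Apply Theorem~\ref{th:rep}. For the first claim, let $\Lambda\uparrow V$ and use $u_t^\Lambda\uparrow u_t$.
\end{prooft}

\section{Random capacities do not change the explosion time}\label{sec:explosion}

\begin{theorem}\label{th:explosion}
\begin{enumerate}[(i)]
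\item For $0\leq t<s$, we have $\|u_t(x)\|_{L^2}\leq\bar u_s(x)+C$, where $C$ depends only on $t/s$. In particular, $\EE u_t<\infty$ for $t<t_c$.
\item For every $t$, the event $\{u_t=\infty\}$ has probability $0$ or $1$. It has probability $1$ if $t>t_c$.
\end{enumerate}
\end{theorem}

The proof follows the method of \cite{BPS26}, where i.i.d.\ masses on graphs of bounded degree are treated. We need two lemmas.

\begin{lemma}\label{le:lip}
Let $\phi\geq0$ be summable, with $-\Delta\phi\leq\ind_{\{y\}}$. Then $\phi$ is $1$-Lipschitz and $\phi(y)^2\leq2\sum_z\phi(z)$.
\end{lemma}

\begin{prooft}{Lemma~\ref{le:lip}}
Let $x\sim x'$ with $\phi(x)>\phi(x')$. The sum of $-\Delta\phi$ over the finite set $\{\phi\geq\phi(x)\}$ is at most $1$. It is also the sum of the positive differences of $\phi$ along the edges leaving this set. So $\phi(x)-\phi(x')\leq1$. Summing $\phi$ along an infinite self-avoiding path from $y$ gives the second claim.
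\end{prooft}

Let $X$ be the continuous-time walk started at $x$, independent of $\xi$, which jumps along each edge at rate $1$. Let $\zeta\leq\infty$ be its lifetime, and let $L_r(y)$ be the time that it spends at $y$ before time $r$. Put $\gamma(r)=\sup_y\EE_yL_r(y)$. The function $\phi(z)=\EE_yL_r(z)$ has sum at most $r$. Comparing the numbers of jumps from and to each site shows that $-\Delta\phi\leq\ind_{\{y\}}$. Hence $\gamma(r)\leq\sqrt{2r}$ on every graph.

\begin{lemma}\label{le:scenery}
Let $\varepsilon:V\to(0,1]$ and $Z_r=\int_0^r(1-\varepsilon-\xi)(X_s)\,ds$. Then
\begin{equation}\label{eq:scenery1}
U[1-\varepsilon-\xi](x)\leq\EE\Big[\int_0^\zeta\ind\{Z_r>0\}\,dr\ \Big|\ \xi\Big].
\end{equation}
Moreover, for every integer $m\geq1$ there is a universal constant $C_m$ such that, for $\delta,r>0$,
\begin{equation}\label{eq:scenery2}
\PP\Big(r<\zeta,\ Z_r>0,\ \min_{s\leq r}\varepsilon(X_s)\geq\delta\Big)\leq C_m\Big(\frac{\gamma(r)}{\delta^2r}\Big)^m.
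\end{equation}
\end{lemma}

\begin{prooft}{Lemma~\ref{le:scenery}}
For finite $D$, the number $g_D(1-\varepsilon-\xi)(x)$ is the conditional mean of $Z$ at the exit time of $D$. Since $Z$ has slope at most $1$, we have $Z_r\leq\int_0^r\ind\{Z_s>0\}\,ds$. This gives \eqref{eq:scenery1}.

On the event in \eqref{eq:scenery2}, the numbers $a_y=L_r(y)/r$ sum to $1$ and $\sum_ya_y(1-\xi(y))\geq\delta$. For $\theta\geq0$, we have $\EE e^{\theta(1-\xi(y))}=e^\theta/(1+\theta)\leq e^{\theta^2/2}$. So the conditional probability of the event given $X$ is at most
\[
\exp\Big(-\frac{\delta^2}{2\sum_ya_y^2}\Big)\leq m!\Big(\frac{2\sum_ya_y^2}{\delta^2}\Big)^m\leq\frac{m!\,2^m}{\delta^{2m}}\sum_ya_y^{m+1},
\]
where the last step is Jensen's inequality. By the Markov property, $\EE L_r(y)^{m+1}\leq(m+1)!\,\gamma(r)^m\,\EE L_r(y)$. Summing over $y$ gives \eqref{eq:scenery2}.
\end{prooft}

\begin{prooft}{Theorem~\ref{th:explosion}}
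(i) Let $\rho=t/s$. Since $t\lambda-\xi=\rho(s\lambda-1)+(\rho-\xi)$, we have $u_t\leq\bar u_s+U[\rho-\xi]$. Apply Lemma~\ref{le:scenery} with $\varepsilon=\delta=1-\rho$ and $m=5$. By Jensen's inequality,
\[
\EE\,U[\rho-\xi](x)^2\leq2\int_0^\infty r\,\PP(r<\zeta,\ Z_r>0)\,dr\leq2\int_0^\infty r\min\big(1,C\delta^{-10}r^{-5/2}\big)\,dr<\infty.
\]

(ii) By Lemma~\ref{le:lip}, exchanging $\xi(y)$ and $\xi(z)$ changes $g_D\xi(x)$ by at most $\mathrm{dist}(y,z)|\xi(y)-\xi(z)|$, uniformly in finite $D$. So the Hewitt--Savage law applies to $\{u_t=\infty\}$. Now let $t_c<s<s'<t$. For each $j\geq1$, there is a finite $D$ with $g_D(s\lambda-1)(x)\geq j$. Then $a=g_D\lambda(x)$ satisfies $a\geq j/s$ and $\EE g_D\xi(x)\leq sa$. By Markov's inequality, $g_D\xi(x)\leq s'a$ with probability at least $1-s/s'$. On this event, $u_t(x)\geq(t-s')j/s$. Letting $j\to\infty$ gives $\PP(u_t=\infty)>0$.
\end{prooft}

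\section{Construction of the IDLA forest}\label{sec:forest}

\subsection{Stabilization before the explosion time}

\begin{theorem}\label{th:stab}
Almost surely, $T(x)\leq t_c$ for every $x$, and $x$ is stable if and only if $T(x)<t_c$. Moreover, for $t<t_c$ and $x\in\Lambda$,
\begin{equation}\label{eq:stab}
\PP\big(T(x)<t,\ T_\Lambda(x)\neq T(x)\big)\leq\sum_{y\sim x}\EE\big[u_t(y)-u_t^\Lambda(y)\big].
\end{equation}
\end{theorem}

In particular, the forest $\FF_t$ exists for every $t<t_c$, without any assumption on $G$ or $\lambda$.

\begin{prooft}{Theorem~\ref{th:stab}}
The integer $J_t^\Lambda(x)$ is nondecreasing in $\Lambda$, because the trajectories are. By Corollary~\ref{cor:law} and Theorem~\ref{th:explosion}(i), its supremum $J_t(x)$ has mean $\sum_{y\sim x}\EE u_t(y)<\infty$.

On the event in \eqref{eq:stab}, there is $\Lambda'\supset\Lambda$ with $T_{\Lambda'}(x)<t\wedge T_\Lambda(x)$. Consider the particle which adds $x$ for $\Lambda'$. It does not visit $x$ in the construction for $\Lambda$, since it would settle there. As $x\in\Lambda$, it is not emitted at $x$. So it makes a jump to $x$ which is counted for $\Lambda'$ and not for $\Lambda$, and $J_t(x)-J_t^\Lambda(x)\geq1$. Markov's inequality gives \eqref{eq:stab}.

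The right-hand side of \eqref{eq:stab} tends to $0$ as $\Lambda\uparrow V$. Hence $x$ is a.s.\ stable on $\{T(x)<t_c\}$. Corollary~\ref{cor:law} and Theorem~\ref{th:explosion}(ii) give $T\leq t_c$. Finally, if $x$ is stable then $T(x)$ is an emission time, so a.s.\ it differs from $t_c$.
\end{prooft}

\subsection{A necessary and sufficient condition}

We call a site $o$ \textit{non-separating} if it has at least two neighbours and $V\setminus\{o\}$ is connected. All the sites of $\Z^d$, $d\geq2$, are non-separating.

\begin{theorem}\label{th:criterion}
The following assertions are equivalent:
\begin{enumerate}[(i)]
\item a.s.\ every site is stable;
\item there exists an IDLA dynamics with rates $\lambda$;
\item either $t_c=\infty$, or $U[t_c\lambda-\xi]=\infty$ a.s.
\end{enumerate}
If $o$ is a non-separating site, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $p_{\Lambda_M}(o)$ converges in probability for some sequence $\Lambda_M\uparrow V$.
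\end{enumerate}
When they hold, $\FF_\infty$ spans $V$ and every IDLA dynamics has the law of $(T,p)$.
\end{theorem}

In this case we say that \textit{the IDLA forest exists}. Assertion (iv) shows that, otherwise, the edges themselves fail to stabilize. For this part we need the following lemma.

\begin{lemma}\label{le:surgery}
Let $o$ be non-separating. There is $c>0$ such that, for every $\Lambda$, every finite stopping time $\nu$ and every $y\sim o$,
\[
\PP\big(p_\Lambda(o)\in\{o,y\}\mid\GG_\nu\big)\geq c\qquad\text{on }\{T_\Lambda(o)>\nu\}.
\]
\end{lemma}

\begin{prooft}{Lemma~\ref{le:surgery}}
Let $K\subset V\setminus\{o\}$ be a finite connected set containing the neighbours of $o$. There is $a>0$ such that a walk from any site of $K$ goes to $y$ inside $K$ and then jumps to $o$ with probability at least $a$. Consider the particles emitted from $\Lambda\setminus\{o\}$ after time $\nu$ whose trajectories meet $K$. Unless $o$ is a root, one of them adds $o$. By the strong Markov property, with conditional probability at least $a^{\#K+1}$, the walks of the first $\#K+1$ of them (or of all of them, if there are fewer) behave as above after their first visit to $K$. As long as $o$ is vacant, each of these particles then settles in $K$ or adds $o$ with parent $y$. At most $\#K$ of them can settle in $K$.
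\end{prooft}

\begin{prooft}{Theorem~\ref{th:criterion}}
\textit{(i)$\Leftrightarrow$(iii).} Recall that $T$ is a.s.\ finite. If $t_c=\infty$, then (i) holds by Theorem~\ref{th:stab}. Otherwise, Theorem~\ref{th:stab}, Corollary~\ref{cor:law} and Lemma~\ref{le:Phi} give
\begin{equation}\label{eq:unstable}
\PP(x\text{ is not stable})=\PP(\tau(x)=t_c)=\PP(u_{t_c}(x)=0)=\EE e^{-\Phi_{t_c}(x)}.
\end{equation}
This is zero if (iii) holds, and positive for every $x$ if (iii) fails.

\textit{(i)$\Rightarrow$(ii).} Let $B_s=\{T<s\}$, and consider a particle emitted at time $s$. Assume that the first site outside $B_s$ visited by its walk is $x$. For large $\Lambda$, the finitely many sites visited before $x$ satisfy $T_\Lambda<s$, while $T_\Lambda(x)\geq s$. So the particle adds $x$ for all large $\Lambda$. Conversely, assume that it adds $x$ for all large $\Lambda$. Then $T(x)=s$ and the sites visited before $x$ lie in $B_s$. The compensation formula now shows that $(T,p)$ has the required compensators. The values of $T$ are distinct, because those of each $T_\Lambda$ are. So $(T,p)$ is an IDLA dynamics, and it is unique in law by Theorem~\ref{th:rep}.

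\textit{(ii)$\Rightarrow$(i).} The compensators are continuous, so the law of $\sigma(x)$ has no finite atom. Since $\sigma=\tau$, the probability \eqref{eq:unstable} vanishes.

\textit{(i)$\Leftrightarrow$(iv).} Clearly (i) implies (iv). Assume that (i) fails and that $p_{\Lambda_M}(o)\to p^*$ in probability. The event $E=\{T_\Lambda(o)>t_c\text{ for all }\Lambda\}$ belongs to $\GG_{t_c}$ and has positive probability by \eqref{eq:unstable}. Since $T_{\Lambda_M}(o)\downarrow T(o)\leq t_c$, the limit $p^*$ is $\GG_t$-measurable for every $t>t_c$, hence $\GG_{t_c}$-measurable. On $E$, the first emission from $o$, if any, occurs strictly after $t_c$, and so $p^*\neq o$. Apply Lemma~\ref{le:surgery} with $\nu=t_c$ and a neighbour $y\neq p^*$. We get $\PP(p_{\Lambda_M}(o)\neq p^*)\geq c\,\PP(E)$ for every $M$, a contradiction.
\end{prooft}

\subsection{The IDLA forest with symmetric sources}

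\begin{theorem}\label{th:sym}
Let $\Gamma$ be a group of automorphisms of $G$ which preserves $\lambda$ and has finitely many orbits on $S$. Then:
\begin{enumerate}[(i)]
\item the IDLA forest exists and $\FF_\infty$ spans $V$;
\item the law of $(\FF_t)_{t\leq\infty}$ is $\Gamma$-invariant, and it is mixing along every sequence $\gamma_j\in\Gamma$ such that $\mathrm{dist}(o,\gamma_jo)\to\infty$, where $o$ is any fixed site;
\item if $S$ is infinite, then a.s.\ $\FF_\infty$ has infinitely many trees;
\item if $G$ has bounded degree, then a.s.\ every tree of $\FF_\infty$ has a root in $S$.
\end{enumerate}
\end{theorem}

For instance, $S$ can be any subgroup of any infinite finitely generated group, with $\lambda=\ind_S$ and $G$ any Cayley graph. For the vertical axis of $\Z^2$, we recover the five assertions of \cite[Theorem 7.4]{CCR23}. Item (iv) needs a proof because a limit of rooted trees could contain an infinite line of ancestors. We use the following estimate.

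\begin{lemma}\label{le:expmoment}
For $t,\theta>0$, we have $\EE e^{\theta\Phi_t(x)}\leq\exp\big(\theta\,\EE\Phi_{(1+2\theta)t}(x)\big)$.
\end{lemma}

\begin{prooft}{Lemma~\ref{le:expmoment}}
Maurey's inequality \cite{Mau91} states the following. If $Y$ is a standard Gaussian vector and $F(a)\leq F'(b)+|a-b|^2/4$ for all $a,b$, then $\EE e^{F(Y)}\,\EE e^{-F'(Y)}\leq1$.

By monotone convergence, we may restrict the supremum in \eqref{eq:Phi} to the subsets of a finite set. Write $\xi(z)=|Y_z|^2/2$, with independent standard Gaussian vectors $Y_z\in\R^2$. Put $\kappa=1/(1+2\theta)$, and view $F=\theta\Phi_t(x)$ and $F'=\theta\kappa\Phi_{t/\kappa}(x)$ as functions of $Y$. We have $\kappa|b_z|^2\leq|a_z|^2+|a_z-b_z|^2/(2\theta)$. Multiplying by $\theta\eta_D(z)/2$, summing over $z$ and using $\eta_D\leq1$, we get $F(a)\leq F'(b)+|a-b|^2/4$. Maurey's and Jensen's inequalities then give $\EE e^F\leq e^{\EE F'}$.
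\end{prooft}

\begin{prooft}{Theorem~\ref{th:sym}}
(i) The function $\lambda$ is bounded, so $t_c>0$. Assume that the forest does not exist. Then $t_c<\infty$, and $q(x)=\PP(u_{t_c}(x)=0)$ is positive by \eqref{eq:unstable}. As $q$ is $\Gamma$-invariant, there is $\delta>0$ such that $q\geq\delta\lambda$. For $t<t_c$, Lemma~\ref{le:Phi}(ii) gives
\[
t\lambda+\Delta\EE u_t\leq1-q\leq1-\delta\lambda.
\]
By \eqref{eq:tc}, $t+\delta\leq t_c$ for every $t<t_c$, which is impossible.

(ii) The limit $(T,p)$ does not depend on the exhaustion, so it is a $\Gamma$-equivariant function of the particles. This gives invariance. Every event can be approximated by one depending on finitely many sources, and disjoint sets of sources are independent. This gives mixing.

(iii) Taking the expectation of the compensator, we get $\PP(p(x)=x)=\lambda(x)\EE T(x)>0$ for $x\in S$. Some orbit in $S$ is infinite. By Fatou's lemma, it contains infinitely many roots with positive probability. This event is invariant, so it has probability $1$ by (ii).

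(iv) Let $s<t_c$. For finite $W$, the function $U_W[s\lambda-1]$ has Laplacian $1$ at every site outside $S$ where it is positive. So it attains its maximum on $S$. Thus $\sup_V\bar u_s=\sup_S\bar u_s$, which is finite by invariance. By Theorem~\ref{th:explosion}(i) and the bound on the degrees, $\sup_x\EE\Phi_s(x)<\infty$ for every $s<t_c$.

Fix $t<t'<t_c$. By Lemma~\ref{le:expmoment}, the variables $\Phi_{t'}(x)$ have an exponential moment which is bounded in $x$. Let $B_s=\{T<s\}$ and $H_s(x)=h_{B_s}(x)\ind\{x\notin B_s\}$. We claim that
\begin{equation}\label{eq:tail}
\EE\big[H_s(x)\ind\{H_s(x)>a\}\big]\leq Ce^{-ca}\qquad\text{for all }x\in V,\ s\leq t,\ a>0.
\end{equation}
Indeed, $B_s$ has the law of $\{u_s>0\}$. By Lemma~\ref{le:obstacle}(iii), the latter set is an increasing union of finite sets $D$ with $g_D(s\lambda-\xi)\geq0$. If $u_s(x)=0$, then using these sets in \eqref{eq:Phi} gives $\Phi_{t'}(x)\geq(t'-s)h_D(x)$. So $H_s(x)$ is stochastically dominated by $\Phi_{t'}(x)/(t'-t)$, and \eqref{eq:tail} follows.

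Let $R_s$ be the set of sites of $B_s$ with infinitely many ancestors. It is predictable, because $T$ decreases from child to parent. Put $\varphi(s)=\sup_x\PP(x\in R_s)$. Since $(T,p)$ is an IDLA dynamics,
\[
\PP(x\in R_s)\leq\int_0^s\EE\big[H_r(x)\ind\{x\text{ has a neighbour in }R_r\}\big]\,dr.
\]
Let $N$ be the maximal degree and assume that $\varphi(s_0)=0$. By \eqref{eq:tail},
\[
\varphi(s)\leq\int_{s_0}^s\big(aN\varphi(r)+Ce^{-ca}\big)\,dr,\qquad s_0\leq s\leq t.
\]
Gronwall's lemma gives $\varphi(s)\leq Ct\,e^{-ca+aN(s-s_0)}$. Letting $a\to\infty$, we get $\varphi(s)=0$ when $s-s_0<c/N$. Starting from $\varphi(0)=0$, finitely many steps give $\varphi(t)=0$. Since $T<t_c$ everywhere and $t<t_c$ is arbitrary, every line of ancestors ends at a root.
\end{prooft}

\section{Sources in $\Z^d$}\label{sec:Zd}

From now on, $G=\Z^d$ with $d\geq2$, and $\B(x,r)$ is the lattice Euclidean ball. Let $\ell(r)=\log r$ if $d=2$ and $\ell(r)=1$ if $d\geq3$. For $D=\B(x,r)$ and large $r$, we have (see \cite[Chapter 6]{LL10})
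\begin{equation}\label{eq:ball}
c\,\ell(r)\leq g_D(x,x)\leq C\ell(r),\qquad g_D1(x)\leq Cr^2,\qquad g_D(x,y)\geq cr^{2-d}\ \text{ if }|y-x|\leq r/2.
\end{equation}

\subsection{Sources of zero density generate a forest}

\begin{theorem}\label{th:density}
Let $\bar\lambda=\limsup_{r\to\infty}r^{-d}\sum_{z\in\B(0,r)}\lambda(z)$. Then $c/\bar\lambda\leq t_c\leq C/\bar\lambda$, with constants depending only on $d$. In particular, the IDLA forest exists if $\bar\lambda=0$ and does not exist if $\bar\lambda=\infty$.
\end{theorem}

\begin{lemma}\label{le:spread}
Let $\mu:\Z^d\to[0,\infty)$, let $R$ be large enough in terms of $d$, and put $R_x=R+|x|/2$. There is a function $w\geq0$ such that, for all $x$,
\[
\mu(x)+\Delta w(x)\leq CR_x^{-d}\sum_{z\in\B(0,4R_x)}\mu(z).
\]
\end{lemma}

\begin{prooft}{Lemma~\ref{le:spread}}
Let $\omega$ be the volume of the unit ball. By \cite[Theorem 1.3]{LP09}, the divisible sandpile started from a mass $m$ at $z$ has its odometer supported in $\B(z,(m/\omega)^{1/d}+C)$. Take $m=\omega(R_z/2)^d$ and divide by $m$. We get a function $w_z\geq0$, supported in $\B(z,R_z)$, such that $\ind_{\{z\}}+\Delta w_z\leq CR_z^{-d}\ind_{\B(z,R_z)}$. If $x\in\B(z,R_z)$, then $2R_x/3\leq R_z\leq2R_x$ and $|z|<4R_x$. So the sum $w=\sum_z\mu(z)w_z$ is locally finite and has the required property.
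\end{prooft}

\begin{prooft}{Theorem~\ref{th:density}}
The lower bound follows from Lemma~\ref{le:spread} with $\mu=t\lambda$ and $R$ large. For the upper bound, \eqref{eq:ball} with $D=\B(0,2r)$ gives
\[
\bar u_t(0)\geq r^2\Big(ct\,r^{-d}\sum_{z\in\B(0,r)}\lambda(z)-C\Big),
\]
which is unbounded in $r$ if $ct\bar\lambda>C$. The last assertion follows from Theorem~\ref{th:criterion}, since $u_0=0$.
\end{prooft}

\subsection{Wedges}

When the density is positive and finite, both outcomes occur. Let $\vartheta=\vartheta(x)\in(-\pi,\pi]$ be the angle of $x\in\R^2\setminus\{0\}$, measured from an arbitrary unit vector $e$. For $0<\alpha\leq2\pi$, let $S_\alpha=\{x\in\Z^2\setminus\{0\}:|\vartheta|\leq\alpha/2\}$.

\begin{theorem}\label{th:wedge}
Let $d=2$ and $\lambda=\ind_{S_\alpha}$. Then $t_c=1/\sin(\alpha\wedge\frac\pi2)$, and the IDLA forest exists if and only if $\alpha\geq\pi$.
\end{theorem}

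For all $\alpha\geq\pi/2$, we thus have $t_c=1$ and $\bar u_{t_c}=0$. The transition at $\alpha=\pi$ is therefore invisible in the deterministic sandpile.

\begin{prooft}{Theorem~\ref{th:wedge}}
Put $t_0=1/\sin(\alpha\wedge\frac\pi2)$.

\textit{Step 1: $t_c\leq t_0$.}
Assume that $t\lambda+\Delta w\leq1$ with $w\geq0$. Let $F(x)=|x|^{-2}\cos2\vartheta+|x|^{-3}$. By Taylor's formula, $\Delta F=9|x|^{-5}+O(|x|^{-6})$. Set $F_R=(F-R^{-2})_+$ on $\{x\neq0:|\vartheta|<\pi/2\}$ and $F_R=0$ elsewhere. Far from the origin, $F$ is negative near the line $|\vartheta|=\pi/2$. Hence $F_R$ is subharmonic outside a finite set which does not depend on $R$. It is bounded by $2$ and supported in $\B(0,2R)$. Summation by parts gives
\[
\sum_xF_R(x)(t\lambda(x)-1)\leq-\sum_xw(x)\Delta F_R(x)\leq C,
\]
where $C$ does not depend on $R$. On $\B(0,2R)\setminus\{0\}$, the function $F_R$ differs from $|x|^{-2}\cos(2\vartheta)\ind\{|\vartheta|\leq\pi/4\}$ by at most $|x|^{-3}+R^{-2}$. Comparing with an integral, the left-hand side equals $(t/t_0-1)\log R+O(1)$. So $t\leq t_0$.

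\textit{Step 2: the case $\alpha\geq\pi$.}
Since $\lambda\leq1$, Step 1 gives $t_c=1$. Choose a site $o$ with $o\cdot e\geq1$. Let $D$ be the set of sites in the open disc of radius $r$ centred at $o+(r-1)e$. Then $D\subset S_\alpha\cap\B(o,2r)$. The squared distance to the centre has Laplacian $4$, so $4g_D1(o)\geq r^2-(r-1)^2$. Thus
\[
\sum_{y\in\B(o,2r)}g_{S_\alpha}(o,y)\geq r/4\qquad\text{for all }r\geq1.
\]
If $g_{S_\alpha}(o,\cdot)$ were square summable, this sum would be $o(r)$ by the Cauchy--Schwarz inequality. So the variance $\sum_yg_D(o,y)^2$ of the centred variable $g_D(1-\xi)(o)$ tends to infinity as the finite set $D$ increases to $S_\alpha$. The fourth moment of this variable is at most $9$ times the square of its variance. By the H\"older and Paley--Zygmund inequalities, it exceeds a fixed positive multiple of its standard deviation with probability bounded below. Hence $\PP(u_1=\infty)>0$. Theorems~\ref{th:explosion}(ii) and~\ref{th:criterion} show that the forest exists.

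\textit{Step 3: the case $\alpha<\pi$.}
It is enough to prove that $u_{t_0}<\infty$ a.s. Indeed, Theorem~\ref{th:explosion}(ii) and Step 1 then give $t_c=t_0$, and Theorem~\ref{th:criterion} applies.

Let $\beta=\alpha\vee\frac\pi2$. If $\alpha\geq\pi/2$, set $w_0=0$. Otherwise, set
\[
w_0(x)=\frac{|x|^2}{4}\times
\begin{cases}
1-t_0+\cot\alpha\,\cos2\vartheta&\text{if }|\vartheta|\leq\alpha/2,\\
1-\sin2|\vartheta|&\text{if }\alpha/2\leq|\vartheta|\leq\pi/4,\\
0&\text{if }|\vartheta|\geq\pi/4.
\end{cases}
\]
This function is nonnegative, $C^1$ on $\R^2$, and a quadratic polynomial on each sector. So $\Delta w_0$ is bounded, and $t_0\lambda+\Delta w_0=\ind_{S_\beta}$ at distance more than $1$ from the four rays separating the sectors.

Since $\beta<\pi$, we can choose $a\in(0,1)$ and $b$ with $2-a<b<\pi/\beta$. Let $\phi$ be a smooth positive $2\pi$-periodic function equal to $\cos b\vartheta$ near $[-\beta/2,\beta/2]$. Set $w_1=\kappa|x|^{2-a}\phi(\vartheta)$ with $\kappa>0$. Then $\Delta w_1\leq C\kappa$ everywhere, and on $S_\beta$
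\[
\Delta w_1=-\kappa\big(b^2-(2-a)^2\big)|x|^{-a}\cos b\vartheta+O(\kappa|x|^{-a-2}).
\]
Hence, for small $\kappa$ and for $\varepsilon(x)=c\kappa(1+|x|)^{-a}$ with small $c$,
\[
t_0\lambda+\Delta(w_0+w_1)\leq1-2\varepsilon+\mu,
\]
where $\mu\geq0$ is bounded and supported within a bounded distance of finitely many rays. Lemma~\ref{le:spread} provides $w_2\geq0$ with $\mu+\Delta w_2\leq C/(R+|x|/2)$. Since $a<1$, this is at most $\varepsilon(x)$ when $R$ is large. By subadditivity and Lemma~\ref{le:obstacle}(i),
\[
u_{t_0}\leq w_0+w_1+w_2+U[1-\varepsilon-\xi].
\]
On $\Z^2$, we have $\zeta=\infty$ and $\gamma(r)\leq C\log r$ for large $r$. The walk from the origin stays in $\B(0,\sqrt r\log r)$ until time $r$, except with probability $O(r^{-2})$. So \eqref{eq:scenery2} gives
\[
\PP(Z_r>0)\leq Cr^{-2}+C_m\big(Cr^{a-1}\log^3r\big)^m.
\]
This is integrable at infinity for large $m$. By \eqref{eq:scenery1}, $U[1-\varepsilon-\xi]$ is a.s.\ finite.
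\end{prooft}

\section{Mixing rate of the Directed IDLA forest}\label{sec:mixing}

In this section $\lambda=\ind_\HH$, so that $\FF_n$ and $\FF_\infty$ are the forests of \cite{CCR23,CCPR25}. Recall that $\psi(r)=r^{2/3}\ell(r)^{-1/3}$.

\begin{theorem}\label{th:mixing}
Let $d\geq2$ and let $W$ be a finite set containing the origin. There are $c,C>0$ such that the following hold for all large $M$ and all $k\in\HH$ with $|k|$ large.
\begin{enumerate}[(i)]
\item With $\Lambda=\B(0,M)$,
\[
e^{-C\psi(M)}\leq\PP\big(p_\Lambda(x)\neq p(x)\text{ for some }x\in W\big)\leq e^{-c\psi(M)}.
\]
\item If the events $\mathcal A$ and $\mathcal B$ are determined by the restrictions of $(T,p)$ to $W$ and to $W+k$ respectively, then
\[
|\PP(\mathcal A\cap\mathcal B)-\PP(\mathcal A)\PP(\mathcal B)|\leq e^{-c\psi(|k|)}.
\]
\item There is an integer $n=n(k)$ such that
\[
\PP(0\in\FF_n,\ k\in\FF_n)-\PP(0\in\FF_n)\PP(k\in\FF_n)\geq e^{-C\psi(|k|)}.
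\]
\end{enumerate}
\end{theorem}

The function $\psi$ results from a balance between two costs. Keeping a site vacant until time $t$ has a cost of order $t^2/\ell(t)$ in the exponent. The aggregate is then a slab of width about $t$, and travelling a distance $k$ inside it has a cost of order $k/t$.

For $t\geq1$, the function $w(x)=\frac12(t-|x_1|)_+^2$ satisfies $2t\lambda+\Delta w\leq1$. So $t_c=\infty$ and, by Theorem~\ref{th:explosion}(i),
\begin{equation}\label{eq:L2}
\sup_x\|u_t(x)\|_{L^2}\leq Ct^2.
\end{equation}

\begin{lemma}\label{le:slab}
There are $\epsilon,L>0$ such that, for large $t$:
\begin{enumerate}[(i)]
\item if $|x_1|\leq\epsilon t/4$, then $\PP\big(g_{\B(x,\epsilon t)}(t\lambda-\xi)(x)\leq0\big)\leq e^{-ct^2/\ell(t)}$;
\item if $|x_1|\geq Lt$, then $\PP(u_t(x)>0)\leq e^{-ct^2/\ell(t)}$.
\end{enumerate}
\end{lemma}

\begin{prooft}{Lemma~\ref{le:slab}}
(i) Let $D=\B(x,\epsilon t)$ and $\theta=1/(2g_D(x,x))$. Since $g_D(x,y)\leq g_D(x,x)$,
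\[
\EE e^{\theta g_D\xi(x)}=\prod_y\big(1-\theta g_D(x,y)\big)^{-1}\leq e^{2\theta g_D1(x)}.
\]
By \eqref{eq:ball}, $g_D\lambda(x)\geq c\epsilon t$ and $g_D1(x)\leq C\epsilon^2t^2$. So the probability is at most $\exp(-\theta(c\epsilon-2C\epsilon^2)t^2)$. It remains to choose $\epsilon$ small.

(ii) Let $A(N)$ be the classical IDLA aggregate of $N$ particles started at $z$. By \cite[Lemma A]{JLS12}, there is $b>0$ such that, for all $N$ and $2\leq m<|x-z|$,
\[
\PP\big(x\in A(N),\ \#(A(N)\cap\B(x,m))\leq bm^d\big)\leq Ce^{-cm^2/\ell(m)}.
\]
Take $m=|x-z|/2$, and let $N$ be a Poisson variable of mean $m_z=bm^d/2$. Then $\PP(N>bm^d)\leq e^{-cm^d}$. Corollary~\ref{cor:law}, applied to the single source $z$, gives
\begin{equation}\label{eq:tentacle}
\PP\big(U[m_z\ind_{\{z\}}-\xi](x)>0\big)\leq Ce^{-c|x-z|^2/\ell(|x-z|)}.
\end{equation}
We now share the capacities between the sources. For large $L$, we have $\sum_{z\in\HH}t/m_z\leq Ct/|x_1|\leq1$. Therefore
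\[
t\lambda-\xi\leq\sum_{z\in\HH}\frac{t}{m_z}\big(m_z\ind_{\{z\}}-\xi\big).
\]
By subadditivity, $u_t(x)>0$ implies one of the events in \eqref{eq:tentacle}. Summing over $z\in\HH$ gives the result.
\end{prooft}

\subsection{The upper bounds}

Let $\Lambda=\B(0,M)$ and $t=(M\ell(M))^{1/3}$. Both $t^2/\ell(t)$ and $M/t$ are then of order $\psi(M)$. The function $u_t-u_t^\Lambda\geq0$ is subharmonic on $\Lambda$. Indeed, it vanishes where $u_t=0$, and at the other sites of $\Lambda$ we have $\Delta u_t=\xi-t\lambda\geq\Delta u_t^\Lambda$. So $q=\EE[u_t-u_t^\Lambda]$ is also subharmonic on $\Lambda$.

By \eqref{eq:L2}, $q\leq Ct^2$ everywhere. By Lemma~\ref{le:slab}(ii) and the Cauchy--Schwarz inequality, $q\leq Ct^2e^{-ct^2/\ell(t)}$ outside the slab $\{|x_1|<Lt\}$. Start a walk at a neighbour $y$ of $W$, and stop it when it leaves $\Lambda$ or the slab. Each time that it moves by $\lceil2Lt\rceil$ in the sup norm, it leaves the slab with probability at least $1/d$, by symmetry. This is the donut argument of \cite{CCPR24}. So it leaves $\Lambda$ first with probability at most $Ce^{-cM/t}$, and
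\[
q(y)\leq Ct^2\big(e^{-ct^2/\ell(t)}+e^{-cM/t}\big).
\]
For $x\in W$, Lemma~\ref{le:slab}(i) gives $\PP(T(x)\geq t)\leq e^{-ct^2/\ell(t)}$. Together with \eqref{eq:stab}, this yields
\begin{equation}\label{eq:upper}
\PP\big(T_\Lambda(x)\neq T(x)\text{ for some }x\in W\big)\leq e^{-c\psi(M)}.
\end{equation}
Since $T_\Lambda(x)=T(x)$ implies $p_\Lambda(x)=p(x)$, the upper bound in (i) follows.

For (ii), take $M=|k|/3$. Replace $\mathcal A$ and $\mathcal B$ by the corresponding events for the forests built from $\Lambda$ and from $\Lambda+k$. These events are independent. So the covariance in (ii) is at most $4$ times the probability \eqref{eq:upper} in absolute value.

\subsection{The lower bounds}

We first prove (iii), with $n=\lceil(|k|\ell(|k|))^{1/3}\rceil$. By Corollary~\ref{cor:law}, the covariance in (iii) is that of the events $\{u_n(0)=0\}$ and $\{u_n(k)=0\}$, which are increasing in $\xi$. Let $\Phi^{(s)}$ be the value of $\Phi_n(k)$ when $\xi(0)$ is replaced by $s$. By Lemma~\ref{le:Phi}, the conditional probabilities of the two events given $\xi(0)=s$ are the nondecreasing functions
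\[
a(s)=\PP(\Phi_n(0)\leq s)\qquad\text{and}\qquad b(s)=\EE e^{-\Phi^{(s)}}.
\]
By the Harris inequality, applied conditionally on $\xi(0)$, the covariance is at least that of $a(\xi(0))$ and $b(\xi(0))$. Expressing the latter with two independent copies of $\xi(0)$, we see that for any $K\geq2$ it is at least
\begin{equation}\label{eq:cov}
(1-e^{-1})\,e^{-K}\,\big(a(K)-a(1)\big)\big(b(2)-b(1)\big).
\end{equation}
We take $K=8\,\EE\Phi_n(0)$. Then $a(K)\geq7/8$, and $a(1)=0$ because $\Phi_n(0)\geq n$.

\paragraph{Upper bound for $K$.}
Let $v=U_{\Z^d\setminus\{0\}}[n\lambda-\xi]\leq u_n$. The function $n\lambda+\Delta v$ is nonnegative everywhere and equals $\Phi_n(0)$ at the origin. With $D=\B(0,n)$, we get
\[
g_D(0,0)\,\Phi_n(0)\leq n\,g_D\lambda(0)+g_D(\Delta v)(0).
\]
Comparison with $\frac12(n+1-|x_1|)_+$ gives $g_D\lambda(0)\leq n$. The last term is the mean of $v$ at the exit point of $D$, so its expectation is at most $Cn^2$ by \eqref{eq:L2}. Hence $K\leq Cn^2/\ell(n)$.

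\paragraph{Lower bound for $b(2)-b(1)$.}
Let $r=\epsilon n$, with $\epsilon$ as in Lemma~\ref{le:slab}, and let
\[
D=\Big\{x\in\B(0,2|k|)\setminus\{k\}:\ x\in\HH,\ \text{ or }\ |x_1|\leq r/4\text{ and }|x-k|>r\Big\}.
\]
The function $U_{\Z^d\setminus\{k\}}[n\lambda-\xi]$ is positive at $x\in\HH\setminus\{k\}$ as soon as $\xi(x)<n$. For the other sites $x$ of $D$, the ball $\B(x,r)$ avoids $k$, so Lemma~\ref{le:slab}(i) applies. By a union bound, this function is positive on $D$ with probability $1-o(1)$.

Let $v^{(s)}$ be the same function when $\xi(0)$ is replaced by $s$. Both $v^{(s)}$ and $\Phi^{(s)}$ are nonincreasing in $s$ and independent of $\xi(0)$. Hence
\[
\PP\big(v^{(2)}\text{ vanishes somewhere on }D\big)\leq\frac{o(1)}{\PP(\xi(0)\geq2)},\qquad
\PP\big(\Phi^{(2)}>K\big)\leq\frac{1/8}{\PP(\xi(0)\leq2)}\leq\frac14.
\]
So, with probability at least $1/2$, we have $\Phi^{(2)}\leq K$ and $v^{(2)}>0$ on $D$. On this event, $v^{(1)}-v^{(2)}$ is nonnegative and $-\Delta(v^{(1)}-v^{(2)})=\ind_{\{0\}}$ on $D$. Therefore $v^{(1)}-v^{(2)}\geq g_D(0,\cdot)$, and
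\[
\Phi^{(1)}-\Phi^{(2)}\geq\delta:=\sum_{y\sim k}g_D(0,y).
\]
It follows that $b(2)-b(1)\geq\frac12e^{-K}(1-e^{-\delta})$.

The number $\delta$ is the probability that the walk from $0$ leaves $D$ at $k$. Let $k'$ be the point of the segment $[0,k]$ at distance $2r$ from $k$. The sites within distance $r/4$ of $[0,k']$ belong to $D$. Applying the invariance principle $O(|k|/r)$ times, we see that the walk reaches $\B(k',r/8)$ inside this tube with probability at least $e^{-C|k|/n}$. From there, a path of length at most $Cn$ leads to $k$ through $D$: it goes straight to $\HH$ and then stays in $\HH$. So $\delta\geq e^{-C|k|/n-Cn}$.

\paragraph{Conclusion.}
The quantity \eqref{eq:cov} is at least $\exp(-C(n^2/\ell(n)+|k|/n+n))\geq e^{-C\psi(|k|)}$. This proves (iii).

Finally, let $\Lambda=\B(0,M)$ and choose $k\in\HH$ with $3M\leq|k|\leq3M+1$. As in the proof of (ii), the covariance in (iii) is at most $4\,\PP(T_\Lambda(0)>T(0))$. So this probability is at least $e^{-C\psi(M)}$. On $\{T_\Lambda(0)>T(0)\}$, we have $p(0)\neq0$, because $0\in\Lambda$. Apply Lemma~\ref{le:surgery} at the stopping time $T(0)$, with a neighbour $y\neq p(0)$. We get
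\[
\PP\big(p_\Lambda(0)\neq p(0)\big)\geq c\,\PP\big(T_\Lambda(0)>T(0)\big).
\]
This gives the lower bound in (i) and completes the proof of Theorem~\ref{th:mixing}.\hfill$\square$

\subsection{Open questions}

The following three points are not settled here.

\subsubsection*{Question 1}
Theorem~\ref{th:mixing}(i) is sharp for $\FF_\infty$ itself, but the lower bound on correlations in (iii) uses the forests $\FF_n$. Does it also hold for events depending only on the edges of $\FF_\infty$? Such events are not monotone in the capacities, so the Harris inequality does not apply.

\subsubsection*{Question 2}
The proof that all trees are rooted uses the boundedness of the degrees and of $\bar u_t$. Are all trees rooted for every family of sources of zero density in $\Z^d$?

\subsubsection*{Question 3}
Which cones of $\Z^d$, $d\geq3$, generate an IDLA forest? When the condition of Theorem~\ref{th:criterion} fails, as it does for a quadrant, can the finite forests still converge in distribution?

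\begin{thebibliography}{99}

\bibitem{AG13}
\textsc{A.~Asselah and A.~Gaudilli\`ere} (2013).
\textit{Sublogarithmic fluctuations for internal DLA.}
Ann. Probab., \textbf{41(3A)}:1160--1179.

\bibitem{BKP14}
\textsc{N.~Berger, J.~J. Kagan, and E.~B. Procaccia} (2014).
\textit{Stretched IDLA.}
ALEA Lat. Am. J. Probab. Math. Stat., \textbf{11}:471--481.

\bibitem{BPS26}
\textsc{A.~Bou-Rabee, Y.~Peres, and E.~Sava-Huss} (2026).
\textit{Divisible sandpiles via random walks in random scenery.}
arXiv:2604.13968.

\bibitem{CCPR24}
\textsc{N.~Chenavier, D.~Coupier, K.~Penner, and A.~Rousselle} (2024).
\textit{IDLA with sources in a hyperplane of $\Z^d$.}
arXiv:2403.12590.

\bibitem{CCPR25}
\textsc{N.~Chenavier, D.~Coupier, K.~Penner, and A.~Rousselle} (2025).
\textit{Construction of ergodic IDLA forests in $\Z^d$.}
arXiv:2506.10476.

\bibitem{CCR23}
\textsc{N.~Chenavier, D.~Coupier, and A.~Rousselle} (2023).
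\textit{The bi-dimensional Directed IDLA forest.}
Ann. Appl. Probab., \textbf{33(3)}:2247--2290.

\bibitem{DF91}
\textsc{P.~Diaconis and W.~Fulton} (1991).
\textit{A growth model, a game, an algebra, Lagrange inversion, and characteristic classes.}
Rend. Sem. Mat. Univ. Politec. Torino, \textbf{49(1)}:95--119.

\bibitem{JLS12}
\textsc{D.~Jerison, L.~Levine, and S.~Sheffield} (2012).
\textit{Logarithmic fluctuations for internal DLA.}
J. Amer. Math. Soc., \textbf{25(1)}:271--301.

\bibitem{LBG92}
\textsc{G.~F. Lawler, M.~Bramson, and D.~Griffeath} (1992).
\textit{Internal diffusion limited aggregation.}
Ann. Probab., \textbf{20(4)}:2117--2140.

\bibitem{LL10}
\textsc{G.~F. Lawler and V.~Limic} (2010).
\textit{Random walk: a modern introduction.}
Cambridge University Press.

\bibitem{LMPU16}
\textsc{L.~Levine, M.~Murugan, Y.~Peres, and B.~E. Ugurcan} (2016).
\textit{The divisible sandpile at critical density.}
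Ann. Henri Poincar\'e, \textbf{17(7)}:1677--1711.

\bibitem{LP09}
\textsc{L.~Levine and Y.~Peres} (2009).
\textit{Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile.}
Potential Anal., \textbf{30(1)}:1--27.

\bibitem{LP10}
\textsc{L.~Levine and Y.~Peres} (2010).
\textit{Scaling limits for internal aggregation models with multiple sources.}
J. Anal. Math., \textbf{111}:151--219.

\bibitem{Mau91}
\textsc{B.~Maurey} (1991).
\textit{Some deviation inequalities.}
Geom. Funct. Anal., \textbf{1(2)}:188--197.

\bibitem{MD86}
\textsc{P.~Meakin and J.~M. Deutch} (1986).
\textit{The formation of surfaces by diffusion limited annihilation.}
J. Chem. Phys., \textbf{85(4)}:2320--2325.

\bibitem{Mey71}
\textsc{P.-A. Meyer} (1971).
\textit{D\'emonstration simplifi\'ee d'un th\'eor\`eme de Knight.}
S\'eminaire de Probabilit\'es V, Lecture Notes in Math., \textbf{191}:191--195.

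\end{thebibliography}
\end{document}
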